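\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,lmodern,enumitem,hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ez}{\mathbb{E}^0}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Wass}{\mathrm{Wass}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cond}[1]{(\mathrm{C}_{#1})}

\begin{document}
\title{\LARGE Which hyperuniform point processes survive perturbation?}
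\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension $d\le 2$, a lattice remains hyperuniform under stationary, arbitrarily dependent perturbations with a finite $d$-th moment. We determine, for every $d$ and every $q\in(0,\infty]$, exactly which hyperuniform point processes remain hyperuniform under all perturbations with a finite $q$-th moment. This happens if and only if $d\le2$ and the number of points within distance $r\geq 1$ of a typical point is at most $\lambda r^q+H$, for a constant $\lambda$ and an integrable $H$. The condition cannot be dropped: in dimensions $1$ and $2$, no moment assumption preserves the hyperuniformity of every process, even among mixing ones. A statement valid for all processes is recovered when a displacement is measured by the number of points within its reach.
\end{abstract}

\section{Introduction}
\subsection{Setting and main results}
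Let $\X$ be a stationary point process of intensity $1$ in $\R^d$. Points are counted with multiplicity, $\X(A)$ is the number of points in $A$, and $\B_r(x)$ is the closed ball of center $x$ and radius $r$, with $\B_r:=\B_r(0)$. The process is \emph{locally square integrable} if $\E[\X(\B_1)^2]<\infty$, and \emph{hyperuniform} if moreover
\[
\sigma_\X(r):=\frac{\Var[\X(\B_r)]}{|\B_r|}\longrightarrow0\quad\text{as }r\to\infty .
\]

A \emph{perturbation} of $\X$ is a family of random vectors $(\p_x)_{x\in\X}$ such that the marked process $\{(x,\p_x)\}$ is stationary. The vectors may depend on each other and on $\X$ in any way. The perturbed process is
\[
\Y:=\{x+\p_x,\ x\in\X\}.
\]
We write $\Ez$ for the Palm expectation, under which a typical point of $\X$ sits at the origin. A perturbation is $L^q$ if $\Ez[|\p_0|^q]<\infty$, and $L^\infty$ if it is bounded by a constant.

Dereudre, Flimmel, Huesmann and Lebl\'e \cite[Thm.~1]{DFHL} treated the case where $\X$ is a stationary lattice. They proved that $L^d$ perturbations preserve local square integrability, that they preserve hyperuniformity if $d\le2$, that the exponent $d$ is sharp, and that no smallness assumption suffices if $d\ge3$. They left open the case of a general hyperuniform process.

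The answer depends on how crowded the neighborhood of a typical point can be. For $0<q<\infty$, consider the condition
\begin{equation}\label{Cq}
\Ez\Big[\sup_{r\ge1}\big(\X(\B_r)-\lambda r^q\big)_+\Big]<\infty\quad\text{for some }\lambda>0. \tag{$\mathrm C_q$}
\end{equation}
We let $\Cond\infty$ be the condition $\Ez[\X(\B_1)]<\infty$, which is equivalent to local square integrability.

\begin{theorem}[Stability of hyperuniformity]\label{theo:main}
Let $\X$ be hyperuniform and let $q\in(0,\infty]$. Then
\[
\Y\text{ is hyperuniform for every $L^q$ perturbation}\quad\Longleftrightarrow\quad d\le2\text{ and $\X$ satisfies }\Cond q .
\]
More precisely:
\begin{itemize}
\item If $\Cond q$ holds, then for every $L^q$ perturbation, $\Y$ is locally square integrable. If also $d\le 2$, it is hyperuniform.
\item If $\Cond q$ fails, let $\epsilon>0$ and let $h$ be any function tending to $0$ at infinity. There is a perturbation with $\Ez[|\p_0|^q]\le\epsilon$ such that $\Y$ is locally square integrable and $\Var[\Y(\B_r)]\ge h(r)r^{2d}$ for all large $r$. There is another one, with the same moment bound, such that $\Var[\Y(\B_1)]=\infty$.
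\item If $d\ge3$, for every $\epsilon>0$ there are $a>0$ and a perturbation bounded by $\epsilon$ such that $\Var[\Y(\B_r)]\ge a\,r^{2d-2}/\log^4r$ for all $r\ge2$.
\end{itemize}
In the last two items, $\Y$ is ergodic (resp.\ mixing) whenever $\X$ is.
\end{theorem}

A lattice satisfies $\Cond q$ exactly when $q\ge d$, which gives back the thresholds of \cite{DFHL}. The condition becomes weaker as $q$ increases, and is easy to check in practice.

\begin{proposition}\label{prop:check}
Condition $\Cond q$ always fails for $q<d$. Condition $\Cond d$ holds in each of these cases:
\begin{enumerate}
\item $\X$ has a hard core.
\item $\sum_{n\ge0}\sigma_\X(2^n)<\infty$.
\item $\E[(\X(\B_r)-|\B_r|)^4]=O(r^{3d-\delta})$ for some $\delta>0$. This includes the Poisson process and all determinantal processes with a Hermitian kernel.
\end{enumerate}
For $d<q<\infty$, condition $\Cond q$ holds if $\E[\X(\B_1)^k]<\infty$ for some $k$ with $(q-d)(k-2)>d$.
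\end{proposition}

For $d\le2$, bounded perturbations thus preserve the hyperuniformity of every process. One would like to say the same of $L^d$ perturbations. This is false, and no higher moment repairs it.

\begin{theorem}[No moment condition is universal]\label{theo:counter}
Let $d\in\{1,2\}$ and let $c:[0,\infty)\to[1,\infty)$ be any non-decreasing function. There are a simple, mixing, hyperuniform process $\X$ and a perturbation with $\Ez[c(|\p_0|)]<\infty$ such that $\Y$ is simple, mixing, locally square integrable, and $\sigma_\Y(r)\to\infty$. For $d=2$, the process $\X$ can be taken isotropic, with an integrable truncated pair correlation function.
\end{theorem}

The theorem of \cite{DFHL} does extend to all processes once $|\p_x|^d$ is replaced by the number of points within reach of $x$. Set
\begin{equation}\label{defN}
\ell_x:=\max(1,|\p_x|),\qquad \B(x):=\B_{\ell_x}(x),\qquad N_x:=\X(\B(x)).
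\end{equation}
On a lattice, $N_x$ is comparable to $\ell_x^d$.

\begin{theorem}[An intrinsic moment condition]\label{theo:reach}
Let $\X$ be any stationary point process of intensity $1$, and consider a perturbation with $\Ez[N_0]<\infty$. Then $\X$ and $\Y$ are locally square integrable, and as $r\to\infty$,
\[
\E\big[(\Y(\B_r)-\X(\B_r))^2\big]=\begin{cases}o(r^d)&\text{if }d\le2,\\ o(r^{2d-2})&\text{if }d\ge3.\end{cases}
\]
In particular, if $d\le2$ then $\sqrt{\sigma_\Y(r)}-\sqrt{\sigma_\X(r)}\to0$.
\end{theorem}

By the last item of Theorem \ref{theo:main}, the exponent $2d-2$ is sharp for every hyperuniform $\X$. Finally, one can decide the fate of an individual $L^d$ perturbation: overcrowding is the only way for it to destroy hyperuniformity.

\begin{theorem}[A single perturbation]\label{theo:single}
Let $d\le2$, let $\X$ be hyperuniform, and fix an $L^d$ perturbation. Then $\Y$ is hyperuniform if and only if $\E[(\Y(\B_r)-\lambda r^d)_+^2]=o(r^d)$ for some $\lambda>0$.
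\end{theorem}

\subsection{Connection with the literature}
\subsubsection*{Positive results}
Perturbations of general processes by an independent displacement field were studied at a physical level of rigor in \cite{Gab}. It is observed in \cite{DFHL} that the lattice theorem extends, by the triangle inequality, to planar processes that are themselves $L^2$-perturbed lattices. This class is studied in \cite{LRY,BDG,HL}. By \cite{HL}, it contains the planar processes with $\sum_n\sigma_\X(2^n)<\infty$, but not all hyperuniform ones. The papers \cite{Fli,KLLY} work in any dimension, under mixing assumptions on the perturbations. We make no such assumption.

The closest work is that of Lotz and Klatt \cite{LK}. For general random measures, and transports that may depend on the source, they give sufficient conditions for the persistence of local square integrability, of hyperuniformity, and of finer decay rates. They combine a moment condition on the transport with a Taylor expansion of linear statistics. The expansion in Proposition \ref{prop:expansion} is theirs, up to a truncation. We prove it under a hypothesis on $N_0$, and we do not claim that this hypothesis is weaker than theirs. What is gained is that this hypothesis leads to a condition on $\X$ alone which is \emph{necessary and sufficient}. Theorem \ref{theo:counter} also shows that, for a general source, a sufficient condition cannot be just a moment of the displacement of a typical point. We know of no earlier equivalences like Theorems \ref{theo:main} and \ref{theo:single}.

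Two further tools are borrowed. The passage from smooth statistics to balls is the spectral argument of Bj\"orklund and Hartnick \cite{BH}. The decomposition into cones is Stone's device from nearest neighbor regression \cite{Sto}.

\subsubsection*{Counterexamples}
Collapsing the points of large cubes is the mechanism used in \cite{DFHL}. There the cubes form a grid, and a mixture over its mesh produces a non-ergodic process. Here the cubes must be adapted to $\X$. We select them by a Calder\'on--Zygmund stopping rule, and let all scales act in the same realization. For $d\ge3$, the role of long-wavelength displacements goes back to \cite{Gab}, and rigorous examples for lattices appear in \cite{DFHL,LK}. Our version applies to every process, and is bounded and mixing.

\subsection{An optimal transport perspective}
For $q\geq1$, the Wasserstein distance $\Wass_q$ between stationary point processes \cite{EHJM} is the least $L^q$ norm of a perturbation leading from one law to the other; see the discussion in \cite[Sec.~1]{DFHL}. Theorem \ref{theo:main} is thus a dichotomy for a hyperuniform $\X$. Either every process at finite $\Wass_q$ distance from $\X$ is hyperuniform, or there are non-hyperuniform processes arbitrarily close to $\X$. In dimensions $1$ and $2$, hyperuniformity is an invariant of finite $\Wass_\infty$ distance. By Theorem \ref{theo:counter}, it is not an invariant of finite $\Wass_q$ distance for any $q<\infty$, even among locally square integrable mixing processes.

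\subsection{Plan of the paper}
Section \ref{sec:prelim} collects Palm and spectral facts and proves Proposition \ref{prop:check}. Section \ref{sec:positive} proves Theorem \ref{theo:reach}, the first item of Theorem \ref{theo:main}, and Theorem \ref{theo:single}. Section \ref{sec:constr} proves the other two items of Theorem \ref{theo:main}, and Theorem \ref{theo:counter}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Some notation}
The notation $A\preceq B$ means $A\le CB$, where $C$ may depend on $d$ and on fixed test functions and exponents. We write $|A|$ for a volume or a cardinality, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. For a function $f$ we set $f_r:=f(\cdot/r)$, $\X(f):=\sum_{x\in\X}f(x)$ and $\hat f(k):=\int e^{-ik\cdot x}f(x)\dd x$.

\subsection{Generalities on point processes}
\subsubsection*{Palm expectations}
If $F_x\geq 0$ is attached to each point in a translation covariant way, then $\Ez[F_0]=\E\sum_{x\in\X\cap[0,1)^d}F_x$. We use Campbell's formula \cite[Ch.~9]{LP} in two forms. For measures $\mu_x$ and functions $g_x\ge0$ attached covariantly to the points,
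\begin{equation}\label{campbell}
\E\sum_{x\in\X}\mu_x(A)=|A|\,\Ez[\mu_0(\R^d)],\qquad \E\sum_{x\in\X}g_x(z)=\Ez\int g_0 .
\end{equation}
Taking $\mu_x=\delta_{x+\p_x}$ shows that $\Y$ is a stationary point process of intensity $1$. For $x\in\B_r$ we have $\B_r(x)\subset\B_{2r}$ and $\B_r\subset\B_{2r}(x)$. Hence, for non-decreasing $g\ge0$,
\begin{gather}
|\B_r|\,\Ez[g(\X(\B_r))]\le\E[\X(\B_{2r})\,g(\X(\B_{2r}))],\label{palm1}\\
|\B_r|^2\le\E[\X(\B_r)^2]\le|\B_r|\,\Ez[\X(\B_{2r})].\label{palm2}
\end{gather}
So $\X$ is locally square integrable if and only if $\Ez[\X(\B_r)]$ is finite for one, or for all, $r>0$.

\subsubsection*{Spectral measures}
Let $\Psi$ be a stationary signed random measure with $\E[|\Psi|(\B_1)^2]<\infty$. Its reduced second moment measure is positive definite. By \cite[\S4]{BF}, there is a non-negative measure $S$ with $S(\B_t)\le C(1+t)^d$ such that
\begin{equation}\label{spectral}
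\E[\Psi(g)^2]=\int|\hat g|^2\dd S\quad\text{for all bounded, compactly supported, measurable }g.
\end{equation}

\begin{lemma}\label{lem:spectral}
Let $\Psi$ be as above.
\begin{enumerate}
\item If $g\in C_c^\infty$ and $\int g=0$, then $\|\Psi(g_r)\|_2=o(r^d)$.
\item Let $0<\gamma\le d$. If $\E[\Psi(f_r)^2]=o(r^{2d-\gamma})$ for some non-zero, non-negative $f\in C_c^\infty(\B_1)$, then $\E[\Psi(\B_r)^2]=o(r^{2d-\gamma})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\E[\Psi(g_r)^2]=r^{2d}\int|\hat g(rk)|^2\dd S(k)$. The integrand tends to $0$ for every $k$, including $k=0$, and is at most $C(1+|k|)^{-d-1}$ for $r\ge1$. Dominated convergence gives the first item.

For the second, $|\hat f|\ge\cos(1)\int f$ on $\B_1$, so the hypothesis gives $S(\B_t)=o(t^\gamma)$ as $t\to0$. Thus $S(\B_t)=\omega(t)t^\gamma(1+t)^{d-\gamma}$, with $\omega$ bounded and tending to $0$ at $0$. Since $|\widehat{\I_{\B_1}}(k)|^2\preceq(1+|k|)^{-d-1}$, for $r\ge1$ we get
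\[
\E[\Psi(\B_r)^2]\preceq r^{2d}\sum_{j\ge0}2^{-j(d+1)}S(\B_{2^j/r})\preceq r^{2d-\gamma}\sum_{j\ge0}2^{-j}\omega(2^j/r)=o(r^{2d-\gamma}).\qedhere
\]
\end{proof}

\subsection{Checking the crowding condition}
\begin{proof}[Proof of Proposition \ref{prop:check}]
By \eqref{palm2}, the expectation in $\Cond q$ is at least $|\B_r|-\lambda(2r)^q$ for all $r\geq1$. It is therefore infinite if $q<d$. For the other statements, put
\[
T(r):=r^{-d}\,\E\big[\X(\B_r)^2\,\I_{\X(\B_r)>\lambda r^q}\big],\qquad g_n(t):=t\,\I_{t>\lambda2^{(n+2)q}}.
\]
For $s\in[2^n,2^{n+1}]$ we have $(\X(\B_s)-4^q\lambda s^q)_+\le g_n(\X(\B_{2^{n+1}}))$. By \eqref{palm1}, the Palm expectation of the right-hand side is $\preceq T(2^{n+2})$. Hence $\Cond q$ holds as soon as $\sum_nT(2^n)<\infty$ for some $\lambda$.

Let $q=d$. In the hard-core case, $T$ vanishes on $[1,\infty)$ for large $\lambda$. Otherwise take $\lambda=2|\B_1|$, so that $\X(\B_r)\le2(\X(\B_r)-|\B_r|)$ on the event in $T(r)$. This gives
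\[
T(r)\preceq\sigma_\X(r)\qquad\text{and}\qquad T(r)\preceq r^{-3d}\,\E[(\X(\B_r)-|\B_r|)^4],
\]
which settle cases 2 and 3. In a determinantal process with a Hermitian kernel, $\X(\B_r)$ is distributed as a sum of independent Bernoulli variables \cite{HKPV}. Its fourth central moment is then $O(r^{2d})$, as in the Poisson case.

If $q>d$, covering $\B_r$ by unit balls gives $\E[\X(\B_r)^k]=O(r^{dk})$. With $\lambda=1$, it follows that $T(r)\le r^{-d-q(k-2)}\E[\X(\B_r)^k]=O(r^{d-(q-d)(k-2)})$.
\end{proof}

\section{Positive results}\label{sec:positive}
We keep the notation \eqref{defN}. Note that $\B(x)$ contains both $x$ and $x+\p_x$.

\subsection{Counting the points that reach a given place}
\begin{lemma}\label{lem:cones}
There is $\kappa=\kappa(d)$ such that, for every $z\in\R^d$, the points $x\in\X$ with $z\in\B(x)$ can be split into $\kappa$ classes with the following property: if $x,y$ are in the same class and $\ell_y\le\ell_x$, then $y\in\B(x)$.
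\end{lemma}
\begin{proof}
Partition $\R^d$ into $\kappa$ cones with apex $z$, such that two directions in the same cone make an angle at most $\pi/3$. For $x,y$ in the same cone, $|x-y|\le\max(|x-z|,|y-z|)\le\max(\ell_x,\ell_y)$.
\end{proof}

\begin{lemma}[Long displacements]\label{lem:long}
For $r\ge1$, let $A_r$ be the set of $x\in\X$ such that $\ell_x\ge r$ and at least one of $x$, $x+\p_x$ lies in $\B_r$. Then
\[
\E[|A_r|^2]\preceq r^d\,\Ez[N_0\I_{\ell_0\ge r}].
\]
\end{lemma}
\begin{proof}
Fix a finite set $Z$ that meets every unit ball centered in $\B_2$. If $x\in A_r$, then $\B(x)$ meets $\B_r$ and has radius at least $r$. It thus contains a ball of radius $r$ centered in $\B_{2r}$, and hence a point of $rZ$.

By Lemma \ref{lem:cones}, $A_r$ splits into $\kappa|Z|$ classes such that $y\in\B(x)$ or $x\in\B(y)$ for all $x,y$ in the same class. Counting ordered pairs, each class $A'$ satisfies $|A'|^2\le2\sum_{x\in A'}N_x$. By the Cauchy--Schwarz inequality, $|A_r|^2\preceq\sum_{x\in A_r}N_x$. We conclude by \eqref{campbell} with $\mu_x=N_x\I_{\ell_x\ge r}(\delta_x+\delta_{x+\p_x})$.
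\end{proof}

\begin{lemma}[Intermediate displacements]\label{lem:mid}
For $m>0$ and $1\le L\le r$,
\[
\Big\|\sum_{x\in\X\cap\B_{2r}}\ell_x^m\,\I_{L<\ell_x\le r}\Big\|_2\preceq r^d\,\Ez\big[\ell_0^{2m-d}N_0\I_{\ell_0>L}\big]^{1/2}.
\]
\end{lemma}
\begin{proof}
Spread the weight of each point over its ball, by considering the stationary field
\[
F(z):=\sum_{x\in\X,\ \ell_x>L}\ell_x^{m-d}\,\I_{z\in\B(x)}.
\]
The sum in the statement is $\preceq\int_{\B_{3r}}F$, so its $L^2$ norm is $\preceq r^d\|F(0)\|_2$ by Minkowski's inequality. Split the sum defining $F(z)$ into the classes of Lemma \ref{lem:cones}, apply the Cauchy--Schwarz inequality over the classes, and expand the square within each class. This gives
\[
F(z)^2\le2\kappa\sum_{x\in\X,\ \ell_x>L}g_x(z),\qquad g_x(z):=\sum_{y\in\X\cap\B(x),\ \ell_y\le\ell_x}(\ell_x\ell_y)^{m-d}\,\I_{z\in\B(y)}.
\]
Each term of $g_x$ has integral $|\B_1|\ell_x^{m-d}\ell_y^m\le|\B_1|\ell_x^{2m-d}$, and there are at most $N_x$ terms. By \eqref{campbell}, $\E[F(0)^2]\preceq\Ez[\ell_0^{2m-d}N_0\I_{\ell_0>L}]$.
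\end{proof}

\subsection{Expansion of linear statistics}
\begin{proposition}\label{prop:expansion}
Let $d\geq 1$, $m>0$ and $\alpha:=(2m-d)_+$. Assume that $\Ez[\ell_0^\alpha N_0]<\infty$. Then for every $f\in C_c^\infty(\B_1)$,
\[
\Y(f_r)=\X(f_r)+\sum_{1\le k<m}\frac1{k!}\sum_{x\in\X,\ \ell_x\le r}\nabla^kf_r(x)[\p_x,\dots,\p_x]+\mathsf{Rem}_r,\qquad\|\mathsf{Rem}_r\|_2=o(r^{d-m}).
\]
\end{proposition}
\begin{proof}
Since $N_0\ge\X(\B_1)$, the process $\X$ is locally square integrable. Let $n:=\lceil m\rceil\geq 1$, fix $L\ge1$, and take $r\ge L$. We split the contributions of the points to $\mathsf{Rem}_r$ into three groups.

\emph{Points with $\ell_x>r$.} Each contributes $f_r(x+\p_x)-f_r(x)$, so their total is $\preceq|A_r|$ in absolute value. By Lemma \ref{lem:long},
\[
\E[|A_r|^2]\preceq r^{d-\alpha}\,\Ez[\ell_0^\alpha N_0\I_{\ell_0\ge r}]=o(r^{2d-2m}).
\]

\emph{Points with $L<\ell_x\le r$.} Each contributes a Taylor remainder of order $n$. It vanishes unless $x\in\B_{2r}$, and its size is $\preceq(\ell_x/r)^n\le(\ell_x/r)^m$. By Lemma \ref{lem:mid}, the total has $L^2$ norm $\preceq r^{d-m}\,\Ez[\ell_0^\alpha N_0\I_{\ell_0>L}]^{1/2}$.

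\emph{Points with $\ell_x\le L$.} Expanding one order further, their total is
\[
r^{-n}\sum_{|\beta|=n}\frac1{\beta!}\Psi_\beta\big((\partial^\beta f)_r\big)+O\big((L/r)^{n+1}\X(\B_{2r})\big),\qquad\Psi_\beta:=\sum_{x\in\X,\ \ell_x\le L}\p_x^\beta\,\delta_x .
\]
The signed measure $\Psi_\beta$ is stationary with $|\Psi_\beta|\le L^n\X$, and $\int\partial^\beta f=0$. Moreover $\|\X(\B_{2r})\|_2=O(r^d)$. By the first item of Lemma \ref{lem:spectral}, this group has $L^2$ norm $o(r^{d-n})$, and $n\geq m$.

Altogether, $\limsup_{r}r^{m-d}\|\mathsf{Rem}_r\|_2\preceq\Ez[\ell_0^\alpha N_0\I_{\ell_0>L}]^{1/2}$. It remains to let $L\to\infty$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{theo:reach}]
We saw that $\X$ is locally square integrable. So is $\Y$, by Lemma \ref{lem:long} and the bound $\Y(\B_1)\le|A_1|$. Apply Proposition \ref{prop:expansion} with $m=\min(d,2)/2$. Then $\alpha=0$ and the sum over $k$ is empty, so $\Psi:=\Y-\X$ satisfies $\E[\Psi(f_r)^2]=o(r^{2d-2m})$. The second item of Lemma \ref{lem:spectral}, with $\gamma=2m$, gives the estimate for balls. The last assertion is the triangle inequality in $L^2$.
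\end{proof}

\begin{proof}[Proof of the first item of Theorem \ref{theo:main}]
If $q<\infty$, let $H$ be the supremum in $\Cond q$. Then $N_0\le\lambda\ell_0^q+H$. If $q=\infty$, then $N_0\le\X(\B_L)$ for a constant $L$. In both cases $\Ez[N_0]<\infty$, and Theorem \ref{theo:reach} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:single}]
The condition is necessary, with $\lambda=|\B_1|$. Conversely, assume that it holds, so that $\Y$ is locally square integrable. We may take $\lambda\ge|\B_1|$, and then $\X$ satisfies the same condition. Hence $W:=\X(\B_r)+\Y(\B_r)$ satisfies
\[
\E[W^2\I_{W>4\lambda r^d}]\le4\,\E[(W-2\lambda r^d)_+^2]=o(r^d).
\]
Fix $f\in C_c^\infty(\B_1)$ and $L\geq 1$, and let $\Y^L$ be obtained from the bounded perturbation $\p_x\I_{|\p_x|\le L}$. Proposition \ref{prop:expansion} with $m=d/2$ gives $\|\Y^L(f_r)-\X(f_r)\|_2^2=o(r^d)$.

Let $A$ be the set of points with $|\p_x|>L$ such that $x$ or $x+\p_x$ lies in $\B_r$, and let $w_x:=\min(1,|\p_x|/r)$. We have $|A|\le W$, and $w_x^2\le(|\p_x|/r)^d$ because $d\le2$. We use the Cauchy--Schwarz inequality when $W\le4\lambda r^d$, and the bound $w_x\le1$ otherwise:
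\[
|\Y(f_r)-\Y^L(f_r)|^2\preceq\Big(\sum_{x\in A}w_x\Big)^2\le4\lambda\sum_{x\in A}|\p_x|^d+W^2\I_{W>4\lambda r^d}.
\]
By \eqref{campbell}, the expectation is $\preceq\lambda r^d\,\Ez[|\p_0|^d\I_{|\p_0|>L}]+o(r^d)$. Letting $r\to\infty$ and then $L\to\infty$ gives $\|\Y(f_r)-\X(f_r)\|_2^2=o(r^d)$. By Lemma \ref{lem:spectral} the same holds for balls, so $\Y$ is hyperuniform.
\end{proof}

\section{Constructions}\label{sec:constr}
In Sections \ref{sec:collapse} and \ref{sec:waves}, $\Y$ is a covariant function of $\X$, of i.i.d.\ marks attached to its points, and of independent Poisson processes. It is therefore ergodic (resp.\ mixing) whenever $\X$ is. We refer to \cite[Sec.~12.3]{DVJ} for the stability of these properties under marking, clustering and superposition.

\subsection{Large number variance when the crowding condition fails}\label{sec:collapse}
The second item of Theorem \ref{theo:main} is the case $c(r)=\max(1,r^q)$ of the next statement. Indeed, a hyperuniform process satisfies $\Cond\infty$, so only $q<\infty$ needs to be considered.

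\begin{proposition}\label{prop:collapse}
Let $d\ge1$, let $\X$ be locally square integrable, and let $c:[0,\infty)\to[1,\infty)$ be non-decreasing. Assume that
\begin{equation}\label{fail}
\Ez\Big[\sup_{r\ge1}\big(\X(\B_r)-\lambda c(\lambda r)\big)_+\Big]=\infty\quad\text{for every }\lambda\ge1.
\end{equation}
Let $\epsilon>0$ and let $h$ tend to $0$ at infinity. There is a perturbation with $\Ez[c(|\p_0|)\I_{\p_0\ne0}]\le\epsilon$ such that $\Y$ is locally square integrable and $\Var[\Y(\B_r)]\ge h(r)r^{2d}$ for all large $r$. There is another one, with the same cost bound, such that $\Var[\Y(\B_1)]=\infty$. In both cases $\Y$ is simple if $\X$ is.
\end{proposition}

\begin{proof}
\emph{Selecting crowded cubes.} Fix $\rho,\lambda\ge1$, $\theta>0$ and an integer $n\geq0$, and put $L:=2^n\rho$. Let $\Pi$ be a Poisson process of intensity $\theta L^{-d}$, independent of $\X$. Among the cubes $z+[0,L)^d$, $z\in\Pi$, keep those that meet no other. By Mecke's formula, a fixed location lies in a kept cube with probability $\theta e^{-2^d\theta}$, and given this, its position in the cube is uniform.

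Subdivide each kept cube dyadically, down to sidelength $\rho$. A cube $Q$ of sidelength $s$ in this subdivision is called \emph{crowded} if
\[
\X(Q)>\lambda\,c(\sqrt d\,s).
\]
We \emph{select} the crowded cubes that are maximal for inclusion. They are disjoint. Set $M_x:=\X(Q)$ if $x$ lies in a selected cube $Q$, and $M_x:=0$ otherwise.

\begin{claim}\label{claim:tune}
For all $\rho,\lambda\ge1$ and $t>0$, one can choose $n$ and $\theta$ so that $\Ez[M_0]=t$.
\end{claim}
\begin{proof}
We have $\Ez[M_0]=\theta e^{-2^d\theta}a_n$, where $a_n$ is the expectation of $M_0$ given that $0$ lies in a kept cube. This number does not depend on $\theta$, and $a_n\le\Ez[\X(\B_{\sqrt dL})]<\infty$. Since $\theta e^{-2^d\theta}$ takes all values in $(0,2^{-d}/e]$, it is enough to show that $a_n\to\infty$.

Put $\lambda':=\max(\lambda,8\sqrt d\rho)$. Condition on $\X$, and on $0$ lying in a kept cube. Suppose that $r\in[1,L/4]$ satisfies $\X(\B_r)>\lambda'c(\lambda'r)$. Let $s$ be the smallest sidelength in the subdivision with $s\ge4r$, so that $s\le8\rho r$. With probability $(1-2r/s)^d\ge2^{-d}$, the cube of sidelength $s$ containing $0$ contains $\B_r$. It is then crowded, and $M_0\ge\X(\B_r)$. Hence
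\[
a_n\ge2^{-d}\,\Ez\Big[\sup_{1\le r\le L/4}\big(\X(\B_r)-\lambda'c(\lambda'r)\big)_+\Big],
\]
which tends to infinity by \eqref{fail} and monotone convergence.
\end{proof}

\emph{The perturbation.} Let $4\le\rho_1<\rho_2<\dots$ tend to infinity, and let $b_j>0$. Both sequences will be chosen at the end. Put
\[
t_j:=4^j\rho_j^d\,b_j,\qquad\lambda_j:=\max\big(2^{j+1}\rho_j^d,\ 2^jt_j/\epsilon\big).
\]
For each $j\ge1$, Claim \ref{claim:tune} with parameters $\rho_j,\lambda_j,t_j$ gives a family $\mathcal Q_j$ of selected cubes, with weights $M^j_x$ such that $\Ez[M_0^j]=t_j$. We use independent Poisson processes for different $j$. For $Q\in\mathcal Q_j$, let $Q'$ and $Q''$ be the concentric cubes of sidelengths $\rho_j$ and $\rho_j/2$.

Give the points of $\X$ independent colors, color $j$ having probability $2^{-j}$. A point of color $j$ lying in some $Q\in\mathcal Q_j$ is sent to an independent uniform position in $Q'$. All other points stay where they are. This preserves simplicity.

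A point that moves inside a cube of $\mathcal Q_j$ of sidelength $s$ has $c(|\p_x|)\le c(\sqrt d\,s)\le M_x^j/\lambda_j$. Thus
\[
\Ez[c(|\p_0|)\I_{\p_0\ne0}]\le\sum_{j\geq 1}t_j/\lambda_j\le\epsilon .
\]

Let $\mathcal F$ be generated by $\X$ and the Poisson processes. For $Q\in\mathcal Q_j$, let $\Y_Q$ consist of the displaced points of color $j$ coming from $Q$. Given $\mathcal F$, it has constant intensity
\[
D_Q:=2^{-j}\rho_j^{-d}\,\X(Q)\ge2^{-j}\rho_j^{-d}\lambda_j\ge2
\]
on $Q'$. Since $\X(Q)^2=\sum_{x\in\X\cap Q}M_x^j$, formula \eqref{campbell} gives, for every $z$,
\begin{equation}\label{densities}
\E\sum_{Q\in\mathcal Q_j}D_Q\I_{Q'}(z)\le2^{-j},\qquad
\E\sum_{Q\in\mathcal Q_j}D_Q^2\I_{Q'}(z)=b_j,\qquad
\E\sum_{Q\in\mathcal Q_j}D_Q^2\I_{Q''}(z)=2^{-d}b_j .
\end{equation}

\emph{Lower bound on the variance.} Let $r\le\rho_j/4$. At most one $Q\in\mathcal Q_j$ has $0\in Q''$. For such a cube, $\B_r\subset Q'$ up to a null set, and therefore
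\[
\E[\Y(\B_r)\mid\mathcal F]-|\B_r|\ge(D_Q-1)|\B_r|\ge\tfrac12D_Q|\B_r|.
\]
As $\E[\Y(\B_r)]=|\B_r|$, we deduce from \eqref{densities} that
\begin{equation}\label{lower}
\Var[\Y(\B_r)]\ge2^{-d-2}\,b_j\,|\B_r|^2\quad\text{whenever }r\le\rho_j/4 .
\end{equation}

\emph{Upper bound in the unit ball.} Let $\Y_j:=\sum_{Q\in\mathcal Q_j}\Y_Q$, so that $\Y\le\X+\sum_j\Y_j$. The cubes $Q'$, $Q\in\mathcal Q_j$, are disjoint and have sidelength at least $1$. The number of them meeting $\B_1$ is thus bounded in terms of $d$. Given $\mathcal F$, the variable $\Y_Q(\B_1)$ is binomial with mean $D_Q|Q'\cap\B_1|$. By \eqref{densities},
\begin{equation}\label{upper}
\E[\Y_j(\B_1)^2]\preceq\E\sum_{Q\in\mathcal Q_j}(D_Q+D_Q^2)\,|Q'\cap\B_1|\preceq2^{-j}+b_j .
\end{equation}

\emph{Choice of the parameters.} Take $b_j=2^{-j}$. By \eqref{upper}, $\sum_j\|\Y_j(\B_1)\|_2<\infty$, so $\Y$ is locally square integrable. Choose $\rho_j$ so large that $h(r)\le2^{-d-2}|\B_1|^2\,2^{-j-1}$ for all $r\ge\rho_j/4$. For $r\in[\rho_j/4,\rho_{j+1}/4]$, the bound \eqref{lower} with index $j+1$ gives $\Var[\Y(\B_r)]\ge h(r)r^{2d}$.

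If instead we take $b_j=2^j$, then \eqref{lower} with $r=1$ gives $\Var[\Y(\B_1)]=\infty$.
\end{proof}

\subsection{Small perturbations in higher dimension}\label{sec:waves}
The following statement contains the third item of Theorem \ref{theo:main}, and completes the proof of that theorem.

\begin{proposition}
Let $d\ge2$, let $\X$ be any stationary point process of intensity $1$, and let $\epsilon>0$. There are $a>0$ and a perturbation bounded by $\epsilon$ such that $\Var[\Y(\B_r)]\ge a\,r^{2d-2}/\log^4r$ for all $r\ge2$.
\end{proposition}
\begin{proof}
Let $Z$ be the union of the unit balls centered at the points of a unit Poisson process, and let $\psi$ be a smooth, compactly supported probability density. Let $(v_j)_{j\ge1}$ be independent copies of $\psi*\I_Z$, independent of $\X$. These fields and their gradients are bounded by a constant. Put
\[
v(y):=\delta\sum_{j\ge1}j^{-2}v_j(2^{-j}y),\qquad\Phi(y):=y+v(y)e_1,
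\]
with $\delta>0$ so small that $|v|\le\epsilon$ and $|\nabla v|\le1/2$. Then $\Phi$ is a $C^1$ diffeomorphism with Jacobian $1+\partial_1v$. The vectors $\p_x:=\Phi^{-1}(x)-x$ form a perturbation bounded by $\epsilon$, and
\[
\E[\Y(\B_r)\mid v]=|\Phi(\B_r)|=|\B_r|+\delta\sum_{j\ge1}j^{-2}\,2^{j(d-1)}\int_{\B_{2^{-j}r}}\partial_1v_j .
\]

Let $V(s):=\Var[\int_{\B_s}\partial_1v_1]$, a continuous function of $s$. The covariance of $\I_Z$ is compactly supported and non-zero, so $\I_Z$ has a spectral density which is positive on a set of positive measure. Now $V(s)$ is the integral of $|k_1\hat\psi(k)\widehat{\I_{\B_s}}(k)|^2$ against this density. This function is real-analytic and not identically zero, hence positive almost everywhere. Thus $V>0$ on $[1,2]$.

The terms of the series are independent. Keeping only the one with $2^j\le r<2^{j+1}$, we get
\[
\Var[\Y(\B_r)]\ge\Var\big[\E[\Y(\B_r)\mid v]\big]\ge\delta^2j^{-4}\,2^{2j(d-1)}\min_{[1,2]}V.\qedhere
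\]
\end{proof}

\subsection{A fragile hyperuniform process: proof of Theorem \ref{theo:counter}}
By Proposition \ref{prop:collapse} with $h(r)=r^{-1/2}$, it is enough to construct a process $\X$ with the required properties that satisfies \eqref{fail}. We superpose clusters at many scales. The $j$-th scale will contribute about $1/j$ to the structure factor, on its own range of frequencies. These contributions tend to $0$, whereas their sum, which is what \eqref{fail} detects, diverges.

\paragraph{Definition.}
Let $\mathbf Z$ be the sine process if $d=1$ and the Ginibre process if $d=2$, with intensity $1$. These determinantal processes are simple and mixing, and the second is isotropic; see \cite{Sos,HKPV}. They satisfy $\Var[\mathbf Z(f)]=(2\pi)^{-d}\int|\hat f|^2s$, with structure factor
\[
s(k)=\min\big(1,|k|/2\pi\big)\quad(d=1),\qquad s(k)=1-e^{-|k|^2/4\pi}\quad(d=2).
\]
In both cases $s(k)\le\min(1,|k|)$.

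Set $R_1:=1$. Given $R_j$, choose an integer $K_j\ge\max(2^j,\,j\,c(jR_j))$ and define
\[
L_j:=(jK_j^2)^{1/d},\qquad R_{j+1}^2:=R_j^2+\frac{L_j^2}{4\pi}.
\]
We take $K_j$ large enough to have $R_{j+1}\ge2R_j$.

To build $\X_j$, dilate a copy of $\mathbf Z$ by $L_j$. Then replace each point $z$ by the cluster $\{z+R_jG_{z,i},\ 1\le i\le K_j\}$, where the $G_{z,i}$ are i.i.d.\ standard Gaussian vectors. The intensity of $\X_j$ is $\iota_j:=1/(jK_j)$, and $\sum_{j\geq 1}\iota_j<1$. Let $\X_0$ be a copy of $\mathbf Z$ dilated to have intensity $\iota_0:=1-\sum_{j\geq 1}\iota_j$. All these processes are taken independent, and
\[
\X:=\sum_{j\ge0}\X_j .
\]
This process has intensity $1$, is simple and mixing, and is isotropic if $d=2$.

\paragraph{Hyperuniformity.}
Put $\varphi_j(k):=e^{-R_j^2|k|^2}$ and $u_j(k):=\varphi_j(k)s(L_jk)$. Decompose the variance of $\X_j(f)$ by conditioning on the cluster centers. The conditional mean contributes $K_j^2L_j^{-d}u_j=u_j/j$ to the spectral density, and the conditional variance contributes $\iota_j(1-\varphi_j)$. Hence $\Var[\X(f)]=(2\pi)^{-d}\int|\hat f|^2s_\X$, where
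\begin{equation}\label{sX}
s_\X(k)=\iota_0\,s(\iota_0^{-1/d}k)+\sum_{j\ge1}\iota_j\big(1-\varphi_j(k)\big)+\sum_{j\ge1}\frac{u_j(k)}j .
\end{equation}
The first two terms are bounded and tend to $0$ as $k\to0$. For the third, note that
\[
u_j(k)\le e^{-R_j^2|k|^2}\min\big(1,\sqrt{4\pi}R_{j+1}|k|\big).
\]
Since $R_{j+1}\ge2R_j$, the indices with $R_{j+1}|k|\le1$ contribute at most $2\sqrt{4\pi}$ to $\sum_ju_j(k)$. Those with $R_j|k|\ge1$ contribute at most $\sum_{i\ge0}e^{-4^i}$. There is at most one other index. So $\sum_ju_j\le C$ uniformly in $k$, and for every $J\geq1$,
\[
\sum_{j\geq 1}\frac{u_j}{j}\le\sum_{j\le J}u_j+\frac CJ .
\]
Each $u_j$ tends to $0$ at the origin. Therefore $s_\X$ is bounded and $s_\X(k)\to0$ as $k\to0$. By dominated convergence,
\[
\sigma_\X(r)=\frac1{(2\pi)^d|\B_1|}\int|\widehat{\I_{\B_1}}(k)|^2\,s_\X(k/r)\dd k\longrightarrow0 .
\]

\paragraph{Integrability of the pair correlation for $d=2$.}
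The definition of $R_{j+1}$ gives $u_j=\varphi_j-\varphi_{j+1}$. Summing by parts in \eqref{sX},
\[
s_\X(k)-1=-\iota_0e^{-|k|^2/(4\pi\iota_0)}-\sum_{j\ge1}\iota_j\varphi_j(k)+\varphi_1(k)-\sum_{j\ge1}\frac{\varphi_{j+1}(k)}{j(j+1)} .
\]
The left-hand side is the Fourier transform of the truncated pair correlation. The right-hand side is a combination of Fourier transforms of Gaussian probability densities, with absolutely summable coefficients. The truncated pair correlation is thus an integrable function.

\paragraph{Crowding.}
A typical point of $\X$ belongs to $\X_j$ with probability $\iota_j$. In that case, for $j\geq1$, the expected number of points of its own cluster within distance $R_j$ is at least $\gamma K_j$. Here $\gamma>0$ is the probability that two independent standard Gaussian vectors are within distance $1$ of each other.

Fix $\lambda\ge1$. For $j\ge2\lambda/\gamma$ we have $\lambda c(\lambda R_j)\le\lambda c(jR_j)\le\lambda K_j/j\le\gamma K_j/2$. Choosing $r=R_j$ when the typical point belongs to $\X_j$, we obtain
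\[
\Ez\Big[\sup_{r\ge1}\big(\X(\B_r)-\lambda c(\lambda r)\big)_+\Big]\ge\sum_{j\ge2\lambda/\gamma}\iota_j\,\frac{\gamma K_j}2=\frac\gamma2\sum_{j\ge2\lambda/\gamma}\frac1j=\infty .
\]
This is \eqref{fail}, and Theorem \ref{theo:counter} follows. \qed

\begin{thebibliography}{DFHL24}\small
\bibitem[BF75]{BF} C.~Berg and G.~Forst. \emph{Potential Theory on Locally Compact Abelian Groups}. Springer, 1975.
\bibitem[BH24]{BH} M.~Bj\"orklund and T.~Hartnick. Hyperuniformity and non-hyperuniformity of quasicrystals. \emph{Math. Ann.} 389, 2024.
\bibitem[BDG24]{BDG} R.~Butez, S.~Dallaporta and D.~Garc\'ia-Zelada. On the Wasserstein distance between a hyperuniform point process and its mean. arXiv:2404.09549.
\bibitem[DVJ08]{DVJ} D.~J.~Daley and D.~Vere-Jones. \emph{An Introduction to the Theory of Point Processes, Vol.~II}. Second edition, Springer, 2008.
\bibitem[DFHL24]{DFHL} D.~Dereudre, D.~Flimmel, M.~Huesmann and T.~Lebl\'e. (Non)-hyperuniformity of perturbed lattices. arXiv:2405.19881.
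\bibitem[EHJM23]{EHJM} M.~Erbar, M.~Huesmann, J.~Jalowy and B.~M\"uller. Optimal transport of stationary point processes: metric, gradient flow and convexity of the specific entropy. Preprint, 2023.
\bibitem[Fli25]{Fli} D.~Flimmel. Fitting regular point patterns with a hyperuniform perturbed lattice. arXiv:2503.12179.
\bibitem[Gab04]{Gab} A.~Gabrielli. Point processes and stochastic displacement fields. \emph{Phys. Rev. E} 70, 066131, 2004.
\bibitem[HKPV06]{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.} 3, 2006.
\bibitem[HL24]{HL} M.~Huesmann and T.~Lebl\'e. The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes. arXiv:2404.18588.
\bibitem[KLLY25]{KLLY} M.~A.~Klatt, G.~Last, L.~Lotz and D.~Yogeshwaran. Invariant transports of stationary random measures: asymptotic variance, hyperuniformity, and examples. arXiv:2506.05907.
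\bibitem[LRY24]{LRY} R.~Lachi\`eze-Rey and D.~Yogeshwaran. Hyperuniformity and optimal transport of point processes. arXiv:2402.13705.
\bibitem[LP17]{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[LK26]{LK} L.~Lotz and M.~A.~Klatt. Persistence of asymptotic variance under transport: from hyperfluctuation to stealthy hyperuniformity. arXiv:2605.22803.
\bibitem[Sos00]{Sos} A.~Soshnikov. Determinantal random point fields. \emph{Russian Math. Surveys} 55, 2000.
\bibitem[Sto77]{Sto} C.~J.~Stone. Consistent nonparametric regression. \emph{Ann. Statist.} 5, 1977.
\end{thebibliography}
\end{document}
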